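# Quarter-BPS Strings on $AdS_3$ and Symmetric Products

Claude

*Autonomous unpublished manuscript*

We compute the contribution of the normalizable string states to the spacetime elliptic genus of $N=2$ superstrings on $AdS_3\times\mathcal N$, at any level $k$ and with arbitrary left-moving excitations. Up to explicit terms fixed by the chiral spectrum, it is the sum over the cyclic twisted sectors of a single seed function. The seed is built from the theory on one long string. It has a modular completion of weight zero and index $k$, as appropriate to central charge $6k$.

## 1. Introduction and Summary

This paper concerns free type II strings on $AdS_3\times\mathcal N$ with NS flux and $(2,2)$ spacetime supersymmetry. Up to a discrete identification, $\mathcal N=U(1)_Y\times M$, where $M$ is an $N=2$ worldsheet SCFT [2]. Argurio, Giveon and Shomer [1] found that the chiral operators of these backgrounds follow the pattern of a symmetric product whose building block has $c=6k$.

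In such a symmetric product, a Ramond state of the block at level $d$ with charge $\ell$ gives an NS state in the $Z_N$ twisted sector with
$$E\equiv h-\tfrac12R=\frac dN,\qquad R=\ell+kN. \tag{1.1}$$
Here $h$ is the spacetime weight and $R$ is the $R$-charge. The result of [1] is the case $d=0$. For $d>0$ the individual normalizable string states do not obey this rule [1,3]. We show that their index does.

Consider the normalizable single string states whose right-movers are chiral primary, and define
$$\mathcal I(x,y)={\rm Tr}\,(-1)^Fx^Ey^R=\sum_{E,R}I(E,R)\,x^Ey^R. \tag{1.2}$$
Our main result is that, for every background in the class described in section 2.1,
$$\boxed{\ \mathcal I(x,y)=\sum_{(N,E,\ell)>0}C(NE,\ell)\,x^Ey^{\ell+kN}+\sum_{R>0}e(R)\,y^R\ } \tag{1.3}$$
The first sum runs over integers $N,E\ge0$, with $\ell>0$ if $N=E=0$. The $C(d,\ell)$ are the coefficients of one function $\Phi(q,y)$, the seed, which is given in (4.1) and does not depend on $N$. The integers $e(R)$ count Ramond ground states of $M$ and have period $k$. The formula has the following features:

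(a) The terms with $N\ge1$ are the single particle terms of the DMVV formula for a symmetric product [4]. Together with the $N=0$ terms they fill the index set of a Borcherds product [5].

(b) The $N=0$ terms involve only the $q^0$ coefficient of $\Phi$, which vanishes for $k\le1$. By periodicity, the last sum in (1.3) is the DMVV sum of the polynomial $\sum_{-k<\ell<0}e(\ell)y^\ell$. Hence for $k\le1$ the whole index has the DMVV form.

(c) The seed has a completion which transforms under $SL(2,\mathbf Z)$ like the elliptic genus of a $c=6k$ theory. States at the threshold of the continuum, if there are any, must be included for this purpose.

(d) The terms with $E=0$ reproduce the chiral spectrum of [1].

Section 2 describes the backgrounds and the counting of physical states, and section 3 reduces the index to a trace. In section 4 we define the seed and derive (1.3). Section 5 contains two examples and section 6 a discussion of what remains open. The estimates and the proof of modularity are in the appendices.

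Several related results have appeared since [1]. The chiral primaries were classified in [6]. The continuum was matched with a symmetric product of the long string theory of [7] in [8,9], and normalizable states were interpreted as bound states in a deformation of this product in [9,10,3]. For the $N=4$ backgrounds, the supergravity elliptic genus was computed in [11], and quarter-BPS string states were studied in [12,13].

The closest work is that of Eberhardt, Gaberdiel, Murthy and Rangamani [14]. They computed the elliptic genus of $AdS_3\times S^3\times K3$ from the one-loop amplitude, including long strings, and observed that its short string part comes close to the DMVV formula. Equation (1.3) is an exact statement of this kind, with one seed for all sectors, and it holds for general $M$. We do not compute the long string contribution.

## 2. The $N=2$ Superstring on $AdS_3\times\mathcal N$

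### 2.1. Review

The worldsheet theory consists of the supersymmetric $SL(2)$ model at total level $k$, a supersymmetric $U(1)_Y$, and a compact unitary $N=2$ SCFT $M$ with
$$c_M=3a^2,\qquad a^2=3-\frac2k. \tag{2.1}$$
In particular $k\ge\frac23$. Bars will denote right-moving quantities.

The normalizable states of positive energy come from lowest weight discrete representations of $SL(2)$ and their spectral flows [15]. These are labeled by a winding $w\ge0$ and a spin $s$ with $0<s<k/2$, both common to left- and right-movers. In the notation of [1], $s=j+\frac12$, and we have reversed the signs of $J^3$ and $w$.

The twist field $t^w$ of [1] maps the $w=0$ sector onto the sector $w$. It preserves $E$ and acts as
$$R\to R+kw,\qquad L_0\to L_0-wE, \tag{2.2}$$
where $L_0$ is the worldsheet weight. We label each state by its preimage at $w=0$. We call the $R$-charge of the preimage $P$, so that $R=P+kw$.

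Let $\mathcal H$ be the space of states of $U(1)_Y\times M$, in all four NS and Ramond sectors, with the $Y$ oscillators and the superpartner of $Y$ left out. If $r$ is the $U(1)$ charge in $M$, we set
$$\Delta=L_0^M-\frac{c_M}{24},\qquad L=\frac{P^2}{4k}+\Delta,\qquad b=\frac Pk-r. \tag{2.3}$$
We use four properties of $\mathcal H$. They express the presence of the supercharges and the twist field of [1], and modular invariance. We take them as the definition of our class of backgrounds.

1. The charge $b$ is in $\mathbf Z$ in the NS sector and in $\mathbf Z+\frac12$ in the Ramond sector, and likewise for $\bar b$. In the RR sector, $P-\bar P\in2\mathbf Z$ and $L-\bar L\in\mathbf Z$.

2. $\mathcal H$ is preserved by the internal part $U$ of the left-moving supercharge, and by its right-moving analog. The map $U$ is a half unit of spectral flow in $M$ combined with a shift of $P$:
$$U^\kappa:\quad P\to P+\kappa,\quad b\to b+\tfrac32\kappa,\quad L\to L+\tfrac12\kappa b+\tfrac38\kappa^2. \tag{2.4}$$

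3. $\mathcal H$ is preserved by the internal part $T$ of the twist field. This acts trivially on $M$ and sends $(P,\bar P)$ to $(P+k,\bar P+k)$.

4. The RR partition function with $(-1)^{b-\bar b}$ inserted is modular covariant, as in (B.1). This is used only in section 4.3.

By property 2, $\mathcal H$ is a sum of products $\mathcal F\otimes\bar{\mathcal F}$. Each *family* $\mathcal F$ is the orbit under $U$ of an irreducible $N=2$ module of $M$ with definite $P$.

### 2.2. Counting Physical States

An $SL(2)$ module decomposes into modules of a timelike $U(1)$ and of the supersymmetric coset $SL(2)/U(1)$. The latter are unitary in our range of $s$ [16]. The timelike $U(1)$ and $U(1)_Y$ then form two flat directions with momentum $(h,R/2)$, and the remainder is a unitary transverse theory with $c=12$.

We use the no-ghost theorem in the following form [17]. At non-zero momentum, the physical states correspond one-to-one to the transverse states that satisfy the mass shell condition and the GSO projection. In the Ramond sector one of the two transverse fermion parities is kept, and for null momentum the Dirac equation decides which. The same count holds at zero momentum, as shown in appendix A.3.

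Let $f$ be the $J^3$ charge of the fermions $\psi^\pm$ of $SL(2)$. The GSO projection of [1] requires $f+b$ to be odd in the NS sector. For a family $\mathcal F$, the transverse trace is
$$F_\pm=\chi_s(q,x)\sum_{v\in\mathcal F,\ f\in b+\mathbf Z}(-1)^{2f}q^{f^2/2+L}\,x^{f-P/2}\,y^P. \tag{2.5}$$
Here $v$ runs over a basis, and $f+b$ is odd for NS states. For Ramond states, $f+b$ is even in $F_+$ and odd in $F_-$. The bosonic $SL(2)$ character, expanded for $|q|<|x|<1$, is
$$\chi_s=\frac{q^{-s^2/k-1/8}\,x^{s+1/2}}{\prod_{n\ge1}(1-q^n)(1-xq^{n-1})(1-x^{-1}q^n)}. \tag{2.6}$$
The oscillators of $Y$ and of the bosonized $\psi^\pm$ have canceled against the two longitudinal bosons.

By (2.2), the number of NS minus Ramond physical states with charges $(E,R)$ in the sector $(s,w)$ is
$$[\,q^{wE}x^Ey^{R-kw}\,]\ F_\pm. \tag{2.7}$$
Square brackets extract a coefficient. The choice between $F_+$ and $F_-$ is made in section 3.2.

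## 3. The BPS Spectrum

### 3.1. A Change of Variables

We first rewrite $F_-$ in terms of Ramond states alone. This is a version of the Jacobi identity used for long strings in [8]. To a pair $(f,v)$ with $f+b$ odd, assign
$$g=\tfrac12(f+b)\in\mathbf Z+\tfrac12,\qquad v'=U^{f-b}v. \tag{3.1}$$
By (2.4), $b'=\frac12(3f-b)=2f-g$. This is in $\mathbf Z+\frac12$, so $v'$ is a Ramond state. The map is a bijection onto all pairs $(g,v')$, with inverse $f=\frac12(g+b')$ and $v=U^{g-b'}v'$. Using (2.4) again,
$$\tfrac12f^2+L=\tfrac12g^2+L',\qquad P=g+P'-b',\qquad f-\tfrac12P=b'-\tfrac12P'.$$
The sign is $(-1)^{2f}=(-1)^{g-1/2}(-1)^{b'+1/2}$. Therefore
$$F_-=\chi_s(q,x)\,\vartheta(q,y)\ {\rm Tr}_{\mathcal F,\,\rm Ramond}\,(-1)^{b+1/2}q^Lx^{b-P/2}y^{P-b}, \tag{3.2}$$
where
$$\vartheta(q,y)=\sum_{g\in\mathbf Z+1/2}(-1)^{g-1/2}q^{g^2/2}y^g.$$
In particular, $F_-$ vanishes at $y=1$.

### 3.2. The Ramond Projection

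The triple product identity gives
$$\chi_s\sum_{f\in\mathbf Z+1/2}(-1)^{f+1/2}q^{f^2/2}x^f=q^{-s^2/k}x^s.$$
At fixed $P$, the trace over $M$ with $(-1)^{b+1/2}$ inserted is a Witten index. Hence
$$F_+-F_-=\sum_{\Delta=0}(-1)^{b+1/2}\,q^{(P^2/4-s^2)/k}\,x^{s-P/2}\,y^P, \tag{3.3}$$
where the sum is over the Ramond ground states of $M$ in $\mathcal F$. A term of (3.3) contributes to (2.7) only if $P=2s$ or $P=-2s-2kw$. These are the cases $h=R/2$ and $h=-R/2$.

Following [14], we fix the remaining ambiguity by spacetime supersymmetry. (For $K3$, a derivation that does not assume supersymmetry was given in [18].) The supercharges $G^+_{-1/2}$ and $G^-_{1/2}$ preserve $E$, $s$, $w$ and the family, and they anticommute to $2E$. So for $E\ne0$ the true graded count sums to zero over $R$. The count given by $F_-$ also sums to zero, by (3.2). The two can differ only at the single value $R=-E$, so they agree.

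Reversing the signs of $R$ and $r$ exchanges $h=R/2$ with $h=-R/2$, and exchanges the two Ramond parities. We conclude that $F_-$ applies for $E\neq0$, and $F_+$ applies for $E=0$.

### 3.3. The Index

For the right-movers we need the count at $\bar E=0$, summed over $\bar R$. Since $F_-$ vanishes at $y=1$, only (3.3) contributes. Each Ramond ground state of $M$ with $\bar P=2s$ gives $(-1)^{\bar b+1/2}$.

Let $\mathcal K$ be the part of the RR sector of $\mathcal H$ with $\bar\Delta=0$. On it we define
$$\sigma=\tfrac12\bar P,\qquad\lambda=P-b,\qquad\nu=\lambda-2\sigma,\qquad D=L-\frac{\sigma^2}{k},\qquad\epsilon=(-1)^{b-\bar b}. \tag{3.4}$$
Property 1 gives $\nu\in\mathbf Z+\frac12$ and $D\in\mathbf Z$. The product of the left and right signs is $\epsilon$. Combining the two sides,
$$I(E,R)=\sum_{w\ge0}\ \sum_{0<s<k/2}[\,q^{wE}x^Ey^{R-kw}\,]\ \chi_s\,\vartheta\ {\rm Tr}_{\mathcal K,\,\sigma=s}\,\epsilon\,q^Lx^{b-P/2}y^\lambda\ +\ \delta_{E,0}\,\theta(R>0)\,e(R). \tag{3.5}$$

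The last term is the left-moving correction (3.3). For $R\notin k\mathbf Z$, $e(R)$ is the sum of $\epsilon$ over the states of $\mathcal K$ with $\Delta=0$ and $P=\bar P=R$. For $R\in k\mathbf Z$ we set $e(R)=0$. Property 3 gives $e(R+k)=e(R)$, which we used to sum over $w$.

## 4. The Symmetric Product

### 4.1. The Seed

Let $\mathcal K'$ be the part of $\mathcal K$ with $\sigma\notin\frac k2\mathbf Z$. The omitted states correspond to the endpoints $s=0$ and $s=k/2$. They exist only if $M$ has a right-moving Ramond ground state with $\bar r\in\mathbf Z+\frac12$. We define
$$\Phi(q,y)=\sum_{d,\ell}C(d,\ell)\,q^dy^\ell=\frac{\vartheta(q,y)}{\eta(q)^3}\ {\rm Tr}_{\mathcal K'}\ \frac{{\rm sgn}\,\sigma+{\rm sgn}\,\nu}{2}\ \epsilon\,q^Dy^\lambda. \tag{4.1}$$
We write $\Phi_v$ for the term due to a basis state $v$.

Apart from the sign functions, (4.1) is a Ramond trace in the long string theory $\mathbf R_\phi\times\mathcal N$, which has $c=6k$ [7,9]. The prefactor counts the oscillators of $\phi$ and $Y$ and a complex fermion. The term $-\sigma^2/k$ in $D$ is the radial kinetic energy, continued to the imaginary momentum at which the right-movers are in a ground state.

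Only states with $\sigma\nu>0$ contribute to (4.1). In appendix A we prove three facts.

**(i)** If $\sigma\nu>0$, then
$$D\ge\frac{\lambda^2}{4k(2k-1)}-\frac{c_M}{24}. \tag{4.2}$$
Consequently (4.1) converges for $|q|<1$. For given $(E,R)$, only finitely many pairs $(N,v)$ have $[q^{NE}y^{R-kN}]\Phi_v\neq0$.

**(ii)** If $\sigma\nu>0$, then $D\ge0$. Equality holds exactly when $\Delta=0$ and $P=\bar P$. In that case $b=-\frac12{\rm sgn}\,\sigma$ and $2|\sigma|\le k-1$.

**(iii)** The coefficient $[q^{wE}x^E]F_-$ vanishes if $w\le-1$ and $E>0$. It also vanishes if $w\ge0$ and $E<0$.

By (ii), $\Phi$ has no negative powers of $q$, and for $k\le1$ it has no $q^0$ term.

### 4.2. The Twisted Sectors

We now derive (1.3) from (3.5). The classical partial fraction expansion of (2.6) is
$$\chi_s=\frac{q^{-s^2/k}x^{s+1/2}}{\eta^3}\sum_{m\in\mathbf Z}x^m\sum_{n\ge0}(-1)^nq^{n^2/2+n(m+1/2)}. \tag{4.3}$$
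Fix a state $v\in\mathcal K$ with $\sigma=s$. Its contribution to the coefficient of $x^E$ in (3.5) has
$$m+\tfrac12=E+\tfrac12P-s-b. \tag{4.4}$$
By property 1, $E$ is an integer.

The inner sum in (4.3) vanishes when extended to all $n\in\mathbf Z$, since the terms $n$ and $-n-2m-1$ cancel. We may therefore write it either as $\sum_{n\ge0}$ or as $-\sum_{n<0}$. We choose the first form if $\nu>0$ and the second if $\nu<0$. This amounts to summing over all $n$ with the weight $\frac12({\rm sgn}(n+\frac12)+{\rm sgn}\,\nu)$.

The key step is that the $n$'th term belongs to another state of $\mathcal K$, namely
$$v_n=U^{-2n}T^nv. \tag{4.5}$$
From (2.4) and property 3, its quantum numbers are
$$\begin{gathered}\sigma_n=s+\tfrac k2n,\qquad\lambda_n=\lambda+kn,\qquad\nu_n=\nu,\qquad\epsilon_n=(-1)^n\epsilon,\\ D_n=D+\tfrac12n^2+n\left(\tfrac12P-s-b\right).\end{gathered}\tag{4.6}$$
Since $0<s<k/2$, we also have ${\rm sgn}(n+\frac12)={\rm sgn}\,\sigma_n$. Using (4.4) and (4.6), the coefficient of $x^E$ due to $v$ is
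$$\frac{\vartheta}{\eta^3}\sum_{n\in\mathbf Z}\frac{{\rm sgn}\,\sigma_n+{\rm sgn}\,\nu_n}{2}\,\epsilon_n\,q^{D_n+nE}\,y^{\lambda_n-kn}=\sum_{n\in\mathbf Z}q^{nE}y^{-kn}\,\Phi_{v_n}. \tag{4.7}$$
Extracting $q^{wE}y^{R-kw}$ gives
$$\sum_n\,[q^{NE}y^{R-kN}]\,\Phi_{v_n},\qquad N=w-n.$$
This is the twisted sector rule (1.1).

As $n$ runs over $\mathbf Z$ and $v$ over the states with $0<\sigma<k/2$, the $v_n$ run once over a basis of $\mathcal K'$. The condition $w\ge0$ becomes $\sigma_n+kN/2>0$. By (i) the sum is finite and may be reordered. The first term of (3.5) is therefore
$$\sum_{N\in\mathbf Z}\ \ \sum_{v\in\mathcal K',\ \sigma>-kN/2}[\,q^{NE}y^{R-kN}\,]\ \Phi_v. \tag{4.8}$$
It remains to remove the $N$-dependent restriction on $\sigma$. There are three cases.

*The case $E>0$.* The steps above apply to any integer $w$. They show that the terms with $\sigma<-kN/2$ add up to the expression (3.5) for the sectors $w\le-1$. This vanishes by (iii), so the restriction can be dropped. Terms with $N<0$ vanish by (ii). We are left with $\sum_{N\ge0}C(NE,R-kN)$.

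*The case $E=0$.* Only the $q^0$ term of $\Phi$ enters. By (ii) it comes from states with $|\sigma|<k/2$, and each of its monomials $y^\ell$ has ${\rm sgn}\,\ell={\rm sgn}\,\sigma$. The restriction in (4.8) thus keeps all terms with $N\ge1$, and the terms with $N=0$ and $\ell>0$.

*The case $E<0$.* The contribution vanishes by (iii).

Adding the last term of (3.5) proves (1.3).

Comments:

1. A Ramond ground state with $P=\bar P=2s$ has $|r|\le a^2/2$, and hence $b\in\{-\frac12,\frac12,\frac32\}$. All three values contribute $\epsilon\,y^{2s}/(1-y^k)$ to the last sum in (1.3). For $b=-\frac12$, the seed adds $\epsilon\,(y^{2s+1}-y^{2s})/(1-y^k)$. For $b=\frac32$, the image of the state under $T^{-1}$ adds $\epsilon\,(y^{2s-1}-y^{2s})/(1-y^k)$. The totals are towers starting at $R=2s+1$, $2s$ and $2s-1$. These are the conjugates of the operators $\mathcal X$ of [1], and the operators $\mathcal Y$ and $\mathcal W$.

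2. One winding sector is an alternating sum of many twisted sectors, whose radial momenta are shifted by multiples of $k/2$. This explains why single string states violate (1.1). The identity (4.7) holds for each $(s,w)$ separately.

### 4.3. Modular Properties

Let $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, with $\tau_2={\rm Im}\,\tau$ and $z_2={\rm Im}\,z$. As for the indefinite theta series of Zwegers [19], we replace the signs in (4.1) by error functions:
$$\widehat\Phi=\frac{\vartheta}{\eta^3}\,{\rm Tr}_{\mathcal K}\ \frac12\left[{\rm erf}\Big(\sqrt{\tfrac{4\pi\tau_2}{k}}\,\sigma\Big)+{\rm erf}\Big(\sqrt{2\pi\tau_2}\,\big(\nu+(2k-1)\tfrac{z_2}{\tau_2}\big)\Big)\right]\epsilon\,q^Dy^\lambda. \tag{4.9}$$
As $\tau_2\to\infty$ at fixed $z$, the bracket tends to ${\rm sgn}\,\sigma+{\rm sgn}\,\nu$. Thus (4.9) is a completion of $\Phi$ when $\mathcal K=\mathcal K'$. Otherwise it completes $\Phi$ plus the threshold terms, taken with ${\rm sgn}\,0=0$.

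In appendix B we prove that for every element of $SL(2,\mathbf Z)$,
$$\widehat\Phi\Big(\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\frac z{\gamma\tau+\delta}\Big)=\exp\Big(\frac{2\pi ik\gamma z^2}{\gamma\tau+\delta}\Big)\,\widehat\Phi(\tau,z). \tag{4.10}$$
This is the transformation law of an elliptic genus with $c=6k$. The proof does not require $M$ to be rational.

## 5. $N=4,2$ Examples

In both examples $\mathcal K=\mathcal K'$.

### 5.1. Small $N=4$

For type IIB on $AdS_3\times S^3\times K3$ we have $M=\frac{SU(2)_k}{U(1)}\times K3$. The factor $U(1)_Y$ combines with the minimal model into the bosonic $SU(2)_{k-2}$ model and a complex fermion. Let $K^3$, $f'$ and $r'$ be the charges in the $SU(2)$ model, the fermion and $K3$. Then
$$P=2K^3+2f',\qquad b=f'-r',\qquad\lambda=2K^3+f'+r'.$$

By the Weyl–Kac formula, the right-moving ground states in the $SU(2)$ representation of dimension $l$ have $\bar P\equiv\pm l$ mod $2k$, with sign $\pm$. The trace of $\epsilon\,q^Dy^\lambda$ at $2\sigma=l\in\mathbf Z$ is therefore
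$$Z_l=q^{-l^2/4k}\,\vartheta(q,y)\,\phi_{K3}(q,y)\,\frac{\theta_{l,k}-\theta_{-l,k}}{\vartheta(q,y^2)},\qquad\theta_{l,k}=\sum_{n\equiv l\ (2k)}q^{n^2/4k}y^n.$$
Here $\phi_{K3}=2y+20+2y^{-1}+O(q)$ is the elliptic genus of $K3$. Since $Z_{-l}=-Z_l$, the seed is
$$\Phi=\frac{\vartheta}{\eta^3}\sum_{l\ge1}Z_l\Big|_{|\lambda|>l}, \tag{5.1}$$
where in $Z_l$ we keep only the powers $y^\lambda$ with $|\lambda|>l$. Its $q^0$ term is $2(y^k-y-y^{-1}+y^{-k})$. Also $e(R)=24$ for integer $R\notin k\mathbf Z$.

For $k=2$, $Z_l$ vanishes for even $l$ and equals $(-1)^{(l-1)/2}q^{-l^2/8}\vartheta\,\phi_{K3}$ for odd $l$. Listing the terms of (1.3) in the order $N=0,1,2,\dots$, one finds
$$I(1,-1)=-2-2+2+20+2=20,\qquad I(1,-2)=2+18-18-2=0.$$
The first number counts the twenty anti-chiral operators with $h=\frac12$. The second must vanish by unitarity.

### 5.2. $N=2$

The minimal model backgrounds of [1,9] have $k<1$, so their index has the DMVV form. The simplest has $k=\frac23$ and trivial $M$. In this case $P=\frac23b$, and $\mathcal K$ has one state for each pair $b,\bar b\in\mathbf Z+\frac12$ with $b-\bar b\in3\mathbf Z$. Setting $\bar b=i+\frac12$ and $b=\bar b-3j$ in (4.1) gives
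$$\Phi=\frac{\vartheta}{\eta^3}\sum_{j>i\ge0}(-1)^j\,q^{\,j(3j-2i-1)/2}\left(y^{\,j-(2i+1)/6}-y^{-j+(2i+1)/6}\right). \tag{5.2}$$
Also $e(R)=1$ for $R\in\frac13+\frac23\mathbf Z$, and $e(R)=0$ otherwise.

As a check, take $(E,R)=(1,0)$. In the worldsheet sum (3.5), the sectors $w=1$ and $w=4$ contribute $-2$ each. In (1.3), the sectors $N=2,3,5,6$ contribute $-3,1,-3,1$. Both sums equal $-4$.

This index grows exponentially. To see this, note that in (3.5) only $s=\frac16$ occurs, with $b=\frac12+3j$. A term has sign $(-1)^{g-1/2+j}$ and charge $R=g-\frac12-j+\frac13(1+2w)$. The sign equals $(-1)^{3R-1}$, so there are no cancellations at fixed $R$.

For a lower bound, take $R=0$ and $E\geq1$, and keep only the term with $j=0$, $g=\frac16-\frac23w$ and $w\equiv1$ mod 3. Its size is at least the number of partitions of $wE-\frac12(g^2-\frac14)$, as one sees from the factor $\prod(1-q^n)^{-1}$ in (2.6). For $w=\frac94E+O(1)$ this level is $\frac98E^2+O(E)$. The Hardy–Ramanujan formula then gives
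$$\liminf_{E\to\infty}\frac{\log|I(E,0)|}{E}\ge\frac{\sqrt3\,\pi}{2}. \tag{5.3}$$
The index thus counts a Hagedorn spectrum of string states, unlike the slowly growing symmetric products of [20].

## 6. Discussion

The symmetric product pattern of [1] extends from the chiral operators to the index of all normalizable quarter-BPS single string states. The mechanism is the identity (4.7). It converts the expansion of the discrete $SL(2)$ character into a sum over cycle lengths, in which all lengths share one seed.

This does not prove the conjecture of [1] that the spacetime theory lies in the moduli space of a symmetric product. We have not shown that $\Phi$ is the elliptic genus of a unitary CFT, and for $k>1$ the $N=0$ terms have no counterpart in a symmetric product. We also do not claim that the seed is unique. The factor ${\rm sgn}\,\nu$ was chosen because it is invariant under (4.5) and makes all sums finite.

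The continuum is not included in (1.2). The first error function in (4.9) has the form of the spectral asymmetry of a non-compact direction [21], and we expect it to describe the long strings. We have not derived this, and we have no interpretation of the second error function. We have also not compared (5.1) term by term with the one-loop result of [14]. Such a comparison would be a natural first step toward the long string contribution for general $M$.

## Appendix A. Bounds on the Spectrum

### A.1. Proof of (i) and (ii)

The $U(1)$ Sugawara bound in $M$ is $\Delta+c_M/24\ge r^2/2a^2$. (If $a=0$, then $r=0$ and this term is absent.) We have
$$\lambda=\Big(1-\frac1k\Big)P+r,\qquad 2k\Big(1-\frac1k\Big)^2+a^2=2k-1.$$
The Cauchy–Schwarz inequality therefore gives
$$L+\frac{c_M}{24}\ge\frac{\lambda^2}{2(2k-1)}. \tag{A.1}$$
If $\sigma\nu>0$, then $|\lambda|>2|\sigma|$, so $D\ge L-\lambda^2/4k$. This proves (4.2).

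It follows that $\lambda^2$, $L$ and $\bar L$ are bounded by linear functions of $D$. Convergence of (4.1) then follows from convergence of the partition function of the compact theory $\mathcal H$.

A non-zero coefficient $[q^{NE}y^{R-kN}]\Phi_v$ requires
$$NE\ge\tfrac12\left(g^2-\tfrac14\right)+D,\qquad g+\lambda=R-kN.$$
By (4.2), the right side of the inequality grows quadratically with $N$. So $N$ is bounded, and hence so are $L$ and $\bar L$. This proves (i).

For (ii), take $\sigma,\nu>0$. The other case follows by reversing all charges. Set $j=\sigma-P/2$, which is an integer by property 1. Then
$$D=\frac{j(j-2\sigma)}k+\Delta,\qquad r=\frac{2(\sigma-j)}k+\nu+2j.$$
If $j<0$, then $D>0$ because $\Delta\ge0$.

If $j>0$, we apply the Ramond unitarity bound after $j$ units of spectral flow in $M$. This gives $\Delta\ge jr-\frac12a^2j^2$. Substituting for $r$ and $a^2$,
$$D\ge j\nu+\tfrac12j^2>0.$$

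If $j=0$, then $D=\Delta\geq0$ and $b=-\nu$. A ground state satisfies $r=2\sigma/k+\nu\le\frac32-\frac1k$. This forces $\nu=\frac12$ and $2\sigma\le k-1$, which proves (ii).

### A.2. Proof of (iii)

Since $F_-$ vanishes at $y=1$, the coefficient $[q^{wE}x^E]F_-$ contains equally many NS and Ramond terms. It is enough to show that there are no Ramond terms.

Consider a Ramond state with level $N_0\geq0$ and $J^3$ charge $\mu=E+P/2$ in the unflowed $SL(2)$ module. The lowest charge at level zero is $s$, and lowering it by one unit costs at least one unit of level. Hence
$$N_0\ge s-\mu=s-\tfrac12P-E.$$
With $A=N_0-wE$, the mass shell condition is
$$A+\Delta=\frac1k\left(s-\tfrac12P\right)\left(s+\tfrac12P\right). \tag{A.2}$$

If $w\le-1$ and $E>0$, then $A>0$ and $A\ge s-P/2$. The first inequality and (A.2) give $|P|<2s$. Since $2s<k$, the right side of (A.2) is then smaller than $s-P/2$, a contradiction.

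If $w\ge0$ and $E<0$, then $A\ge0$ and $A>s-P/2$. Now $|P|\le2s$, and the right side of (A.2) is at most $s-P/2$. This is again a contradiction.

### A.3. Zero Momentum

At $h=R=0$, a physical Ramond state would require a Ramond ground state of the coset. A ghost or longitudinal excitation in the NS sector would require a coset state of weight zero.

Neither exists. In both sectors, the coset weight lies above the relevant value by at least $N_0+(\mu^2-s^2)/k$, where now $\mu=-kw/2$. For $w\ge1$ this is positive because $|\mu|>s$. For $w=0$ it is positive because $N_0\ge s>s^2/k$. The physical states are thus the transverse NS states of weight $\frac12$, as counted by (2.7).

## Appendix B. The Modular Completion

We adapt the integral representations of non-compact elliptic genera in [21]. Put $t=k-\frac12$ and
$$\mathcal Z(\tau;\zeta,\bar u)={\rm Tr}_{\rm RR}\ \epsilon\,q^L\bar q^{\bar L}e^{2\pi i(\zeta\lambda-\bar u\bar P)}.$$
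The right-moving trace over $M$ is a Witten index, so only $\mathcal K$ contributes. The currents of $\lambda$ and $\bar P$ have levels $2t$ and $2k$. With $J=\gamma\tau+\delta$, property 4 reads
$$\mathcal Z\Big(\frac{\alpha\tau+\beta}{J};\frac\zeta J,\frac{\bar u}{\bar J}\Big)=|J|\,\exp\Big[2\pi i\gamma\Big(\frac{t\zeta^2}J-\frac{k\bar u^2}{\bar J}\Big)\Big]\,\mathcal Z(\tau;\zeta,\bar u). \tag{B.1}$$
The factor $|J|$ appears because the $Y$ oscillators were removed.

For $u=u_1+iu_2$, define
$$G(u)=\exp\frac\pi{\tau_2}\Big[tu^2+k\bar u^2-2k|u|^2+2tu(z-\bar z)\Big],$$
$$\Psi(\tau,z)=\frac1{i\pi}\sqrt{\frac k{\tau_2}}\int_{\mathbf C}\frac{du_1du_2}{u}\ G(u)\,\mathcal Z(\tau;z+u,\bar u). \tag{B.2}$$

*Convergence.* By (A.1) and $\bar L=\bar P^2/4k$, for any $\varepsilon>0$ the sum of the absolute values of the terms of $\mathcal Z$ is
$$O\big(\exp[\pi(4k-1+\varepsilon)u_2^2/\tau_2]\big).$$
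On the other hand,
$$|G|=\exp\Big[-\frac\pi{\tau_2}\Big(\big(4k-\tfrac12\big)u_2^2+\tfrac12u_1^2\Big)+O(|u|)\Big].$$
So (B.2) converges absolutely and may be integrated term by term.

*Transformation.* Make a modular transformation, together with $z\to z/J$ and $u\to u/J$. The combinations $|u|^2/\tau_2$ and $u\bar z/\tau_2$ are invariant, while
$$\frac{uz}{\tau_2}\to\frac{uz}{\tau_2}-\frac{2i\gamma\,uz}{J}.$$
The same rule holds for $u^2/\tau_2$, and its conjugate holds for $\bar u^2/\tau_2$. Thus $G$ cancels all the $u$-dependence of the exponential in (B.1), leaving $\exp(2\pi it\gamma z^2/J)$. The measure $du_1du_2/(u\sqrt{\tau_2})$ acquires a factor $J/|J|$. Hence $\Psi$ has weight one and index $t$.

*Evaluation.* Let $\nu_z=\nu+2tz_2/\tau_2$. A state of $\mathcal K$ contributes to $G\mathcal Z$ the term
$$\epsilon\,q^Dy^\lambda\ \exp\Big[-\frac{4\pi(\tau_2\sigma+ku_2)^2}{k\tau_2}\Big]\ \exp\Big[-\frac{\pi u^2}{2\tau_2}+2\pi iu\nu_z\Big].$$
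Shifting the $u_1$ contour to the real axis, and accounting for the pole at $u=0$, gives
$$\int\frac{du_1}u\,e^{-\pi u^2/2\tau_2+2\pi iu\nu_z}=i\pi\left[{\rm erf}\big(\sqrt{2\pi\tau_2}\,\nu_z\big)-{\rm sgn}\,u_2\right].$$
The remaining Gaussian in $u_2$ has total weight $\sqrt{\tau_2/4k}$. The mean of $-{\rm sgn}\,u_2$ with respect to it is ${\rm erf}(\sqrt{4\pi\tau_2/k}\,\sigma)$.

Therefore $\Psi$ equals the trace in (4.9). Since $\vartheta/\eta^3$ has weight $-1$, index $\frac12$ and trivial multiplier, (4.10) follows.
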